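# Truthful and Private Mediation in Every Large Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mediator collects reported types and recommends actions. It has no prior, makes no payments, and can neither verify a report nor enforce a recommendation. Cummings, Kearns, Roth and Wu asked whether every large game has a mediator that makes honesty and obedience an approximate ex-post equilibrium. They also asked whether Nash equilibria of every large game can be computed with joint differential privacy. We settle both questions.

Suppose each of $n$ players has boundedly many actions and affects any other player's payoff by at most $\lambda$. Mediators with vanishing error exist for all such games if and only if $\lambda=o(1/\sqrt n)$. Our mediator is private, efficient, and allows arbitrary type spaces. It implements a correlated equilibrium, and correlation is unavoidable: even for $\lambda=1/n$, approximate Nash equilibria can be neither computed privately nor implemented by any truthful mediator, whatever the running time.

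## 1. Introduction

Since McSherry and Talwar [MT], a central hope in mechanism design has been that in a large population, privacy can replace money as the source of incentives. Leung and Lui [LL] realize this hope for three families of social choice rules with independent types. Their mechanisms are deterministic, private and approximately truthful, even against coalitions, and they do not depend on the prior.

We determine how far such guarantees extend to arbitrary large games. Here each player also keeps control of her own action, so she can lie and then exploit what the mechanism tells her.

### 1.1 Model

We use the model of [KPRRU]. There are $n\ge2$ players, each with action set $[k]$, where $k\ge2$. Player $i$ has a private type $\theta_i\in\Theta_i$ and utility $u_i(\theta_i;a)\in[0,1]$ for $a\in[k]^n$. The game is **$\lambda$-large** if changing one action $a_j$, $j\ne i$, changes $u_i(\theta_i;a)$ by at most $\lambda$. Throughout,
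$$s=\lambda\sqrt n .$$

A **mediator** $M$ maps reports $\hat\theta_i\in\Theta_i\cup\{\bot\}$ to a random profile $a$, and shows $a_i$ to player $i$. Reporting $\bot$ means opting out. The mediator is **$\eta$-truthful** if
$$\mathbb E_{a\sim M(\hat\theta_i,\theta_{-i})}\,u_i(\theta_i;f(a_i),a_{-i})\le \mathbb E_{a\sim M(\theta)}\,u_i(\theta_i;a)+\eta \tag{1}$$
for every type profile $\theta$, player $i$, report $\hat\theta_i$ and map $f:[k]\to[k]$, with $f$ constant when $\hat\theta_i=\bot$. In particular, $M(\theta)$ is an $\eta$-correlated equilibrium of the realized game.

This is called a *weak* mediator. A *strong* mediator can verify types, so it needs (1) only for $\hat\theta_i\in\{\theta_i,\bot\}$.

A mediator is **$(\varepsilon,\delta)$-jointly private** if, whenever $\hat\theta$ and $\hat\theta'$ differ only in coordinate $i$,
$$\Pr[M(\hat\theta)_{-i}\in Y]\le e^\varepsilon\Pr[M(\hat\theta')_{-i}\in Y]+\delta\quad\text{for all }Y. \tag{2}$$
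*Bayesian joint privacy*, the analogue of the notion in [LL], is weaker. It requires (2) only after averaging over the other players' types, drawn i.i.d. from a prior.

We measure distance from Nash equilibrium by the average regret
$$\operatorname{reg}_\theta(a)=\frac1n\sum_i\Big(\max_b u_i(\theta_i;b,a_{-i})-u_i(\theta_i;a)\Big).$$
A pure $\alpha$-Nash equilibrium has average regret at most $\alpha$. By the bounded differences inequality, a sample from a mixed one has expected average regret at most $\alpha+O(s\sqrt{\log k})$.

### 1.2 Best previous results

The errors below are for $\lambda=1/n$ and fixed $k$.

| Work | Games | Verifies types? | Error |
|---|---|---|---|
| Kearns, Pai, Roth, Ullman [KPRU] | all large games | yes | $\tilde O(n^{-1/4})$ |
| Rogers, Roth [RoR] | congestion games | no | $o(1)$ |
| Cummings, Kearns, Roth, Wu [CKRW] | $D$-dimensional aggregative games | no | $\tilde O(\sqrt D\,n^{-1/3})$ |

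Both weak mediators work by privately computing a Nash equilibrium. An arbitrary private correlated equilibrium does not suffice [KPRRU], because a false report may buy a more informative recommendation. Fujii [F] handles combined lying and disobedience by no-regret learning, but relative to a fixed prior.

Cummings et al. write: "The most interesting open question in this line of work is whether there exists a weak mediator that implements good behavior in *every* large game." They also ask whether a jointly private Nash algorithm for large games exists at all, and they raise the possibility of deterministic mediators. Known lower bounds for Nash equilibria concern other constraints, such as query complexity [GK] or the privacy of communication in distributed algorithms [LFO]. To my knowledge, these questions have remained open.

### 1.3 New results

**Theorem 1 (weak mediators exist).** Let $d\ge1$ be an integer and $m=\lceil d^2\ln k\rceil$, and suppose $m^{d+2}\le1/s$. Every $\lambda$-large game, with arbitrary type sets, has a mediator that

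- is $(5/d)$-truthful;
- is $\big(16s+8\sqrt{s\ln(1/\delta)},\,\delta\big)$-jointly private for every $\delta\in(0,1)$;
- makes at most $nk/s$ utility evaluations.

With $L=\ln(1/s)\ge3$, one may take $d=\lfloor L/(3\ln(2L^2\ln k))\rfloor$ whenever this is positive. For $\lambda=1/n$ and $k\le\operatorname{poly}(n)$, the error is $O(\log\log n/\log n)$. Section 2.4 extends the theorem to coalitions.

**Theorem 2 (Nash equilibria are out of reach).** There are absolute constants $c>0$, $k_0$ and $n_0$ with the following property. For all $k\ge k_0$ and $n\ge n_0$, there is a $(1/n)$-large game with finite type sets in which every mediator with $\mathbb E\operatorname{reg}_\theta(M(\theta))\le c$ for all $\theta$ satisfies:

- **(a)** At some type profile, some player gains at least $c$ by opting out.
- **(b)** If $M$ is $(\varepsilon,\delta)$-jointly private with $\delta\le c$, then $\varepsilon\ge c\min\{\ln k,n\}$.

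Moreover, there is a finite family of i.i.d. priors such that the regret hypothesis is needed only in expectation under each of them. Then (a) holds in expectation under one of these priors, and (b) needs only Bayesian joint privacy under each.

Part (a) assumes no privacy and applies even to strong mediators. It also rules out deterministic mediators with error $\eta<c$, since such a mediator must output a pure $\eta$-Nash equilibrium. Thus the deterministic, prior-independent guarantees of [LL] do not extend to general games.

**Theorem 3 (the threshold is sharp).** For all $n\ge2$ and $\lambda>0$, there is a $\lambda$-large game with two actions and at most two types per player in which every mediator, weak or strong, has error greater than $\min\{s,1\}/500$.

Earlier bounds of this kind assumed privacy [KPRU]. Theorems 1 and 3 together show:

> For fixed $k$, all $\lambda_n$-large games admit $o(1)$-truthful mediators if and only if $\lambda_n\sqrt n\to0$.

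Finally, when types have short descriptions, weak mediators match the $\tilde O(n^{-1/4})$ rate previously obtained with verification.

**Theorem 4 (finite type sets).** Suppose $|\Theta_i|\le K$ for all $i$, and $s\le1/2$. There is an $\eta$-truthful, $(\eta,s/n)$-jointly private mediator with $\eta=O\big(\sqrt s\,\ln^{5/4}(nkK/s)\big)$.

**Standard tools.** We write $[x]_a^b$ for $x$ clipped to $[a,b]$. We use the regret bound for Hedge [CL, Theorem 2.2]. For any $G_1,\dots,G_m\in[0,1]^k$, let $\nu=\sqrt{8\ln k/m}$ and $p_j(b)\propto\exp(\nu\sum_{j'<j}G_{j'}(b))$. Then
$$\frac1m\sum_j\langle p_j,G_j\rangle\ge\max_b\frac1m\sum_jG_j(b)-\sqrt{\frac{\ln k}{2m}}. \tag{3}$$

## 2. A mediator for every large game

We use the multiscale learner of Dagan, Daskalakis, Fishelson and Golowich [DDFG] and of Peng and Rubinstein [PR], together with their telescoping analysis. They designed it to bound swap regret. The new observation is that its update schedule is the same for every type. The schedule therefore limits the information obtainable from *any* report, and the honest report already extracts almost all the value of that information.

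### 2.1 The mediator

Replace each report $\bot$ by a fixed default type. Consider the tree whose nodes at depth $\ell$ are the strings in $[m]^\ell$, for $0\le\ell\le d$. Write $t|\ell$ for the ancestor of leaf $t$ at depth $\ell$.

The mediator generates a profile $a^t$ for each leaf $t$, in lexicographic order. Once all leaves below a node $z$ are processed, define
$$\hat G_i(z)(b)=\operatorname*{avg}_{t\text{ below }z}u_i(\hat\theta_i;b,a^t_{-i}).$$
For the $j$-th child $(z,j)$ of $z$, define a distribution on actions by
$$p_i(z,j)(b)\propto\exp\Big(\nu\sum_{j'<j}\hat G_i(z,j')(b)\Big),\qquad\nu=\sqrt{8\ln k/m}.$$
At leaf $t$, draw
$$a_i^t\sim\frac1d\sum_{\ell=1}^dp_i(t|\ell),$$
independently for each player given the past. These distributions depend only on earlier leaves.

Finally, choose a secret uniform leaf $t$ and recommend $a^t$. The number of utility evaluations is $nkm^d\le nk/s$.

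### 2.2 Stability

Put $\rho=16s^2m^{d+1}\ln k$. Since $\ln k\le m/d^2$ and $m^{d+2}\le1/s$, we have $\rho\le16s/d^2$.

**Lemma 5.** Change the reports of a set $C$ of $r$ players. Let $\mathsf P$ and $\mathsf P'$ be the two resulting laws of the outsiders' full transcript $(a^t_{-C})_t$. Then $\operatorname{TV}(\mathsf P,\mathsf P')\le r\sqrt{\rho/2}$. Also, $\mathsf P(Y)\le e^\varepsilon\mathsf P'(Y)+\delta$ for all $Y$, where $\varepsilon=r^2\rho+2r\sqrt{\rho\ln(1/\delta)}$.

*Proof.* Fix the random seeds used to draw the actions of players in $C$. It suffices to prove both claims for fixed seeds, because both survive averaging. In each run, the actions of $C$ are now deterministic functions of the outsiders' earlier actions.

Compare the two runs at the same history of outsiders' actions. Corresponding past profiles differ in at most $r$ coordinates. So each entry of an outsider's $\hat G$ differs by at most $r\lambda$. Each probability in her distributions $p$, and hence in their mixture, differs by a factor of at most $e^{\varepsilon_0}$, where $\varepsilon_0=2\nu mr\lambda$.

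We finish with the composition argument of [DRV]. The log-likelihood ratio $\ln(\mathsf P/\mathsf P')$ is a sum of at most $nm^d$ terms $Z\in[-\varepsilon_0,\varepsilon_0]$, one for each draw. Under $\mathsf P$ and given the past, $\mathbb Ee^{-Z}=1$. Hoeffding's lemma then gives $\mathbb EZ\le\varepsilon_0^2/2$. The conditional means therefore sum to at most
$$nm^d\varepsilon_0^2/2=r^2\rho .$$
Pinsker's inequality gives the first claim. By the Azuma–Hoeffding inequality, the log-likelihood ratio exceeds $r^2\rho+x$ with probability at most $\exp(-x^2/(4r^2\rho))$. This gives the second. ∎

The case $r=1$ proves the privacy assertion of Theorem 1.

### 2.3 Incentives

Fix $\theta$ and $i$. Using the **true** type of player $i$, define
$$G(z)(b)=\operatorname*{avg}_{t\text{ below }z}u_i(\theta_i;b,a^t_{-i}),\qquad V_\ell=\operatorname*{avg}_{z\in[m]^\ell}\max_bG(z)(b).$$
Each $V_\ell$ lies in $[0,1]$ and is a function of the other players' transcript alone.

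Given the past, $a_i^t$ is independent of $a^t_{-i}$. So under any report and any map $f$, the expected payoff of player $i$ equals
$$\frac1d\sum_{\ell=1}^d\mathbb E\operatorname*{avg}_{z\in[m]^\ell}\sum_bp_i(z)(b)\,G(z)(f(b)). \tag{4}$$

*Payoff from deviating.* The innermost sum in (4) is at most $\max_bG(z)(b)$. Hence (4) is at most the expectation of $\frac1d\sum_{\ell=1}^dV_\ell$ in the deviating run. Let $\mathbb E_0$ denote expectation in the honest run. By Lemma 5, every deviation earns at most
$$\frac1d\sum_{\ell=1}^d\mathbb E_0V_\ell+\sqrt{\rho/2}. \tag{5}$$

*Payoff from honesty.* Now $\hat G_i=G$ and $f$ is the identity. The vector $G(z)$ is the average of $G$ over the children of $z$. Applying (3) to the children of every internal node shows that (4) is at least
$$\frac1d\sum_{\ell=0}^{d-1}\mathbb E_0V_\ell-\sqrt{\frac{\ln k}{2m}}. \tag{6}$$

Subtract (6) from (5). The sums telescope, and $s\le1$, so the gain from deviating is at most
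$$\frac1d+\frac1{\sqrt2\,d}+\frac{\sqrt{8s}}d\le\frac5d .$$
Opting out is the special case of the default report and a constant $f$. This proves Theorem 1. ∎

### 2.4 Coalitions

Suppose $m^{d+2}\le1/(rs)$. Let a coalition $C$ of $r$ players misreport jointly, each member then acting on her own recommendation. Then no member gains more than $5/d+3r\lambda$.

Indeed, the other members' disobedience changes member $i$'s payoff by at most $r\lambda$. Replacing their simulated actions by a fixed action changes each $V_\ell$ by at most $r\lambda$, and makes it a function of $(a^t_{-C})_t$. So (5) holds with $r\sqrt{\rho/2}+3r\lambda$ in place of $\sqrt{\rho/2}$. Finally, $r^2\rho\le16rs/d^2\le 16/d^2$.

This holds whatever the outsiders report. It is thus an ex-post form of the *persistent* truthfulness of [LL], with no limit on the number of other liars. For fixed $k$, the error vanishes for all coalitions of size $o(1/s)$.

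## 3. Nash equilibria are neither private nor implementable

We hide a long path and tell each player most of its edges. Every approximate equilibrium must sit where unusually many players are missing an edge. The true end of the path is such a place, but it cannot be distinguished from exponentially many accidental gaps. Selecting an accidental gap reveals the players' types.

Encoding a path as a fixed-point problem goes back to [LS, HPV], and the use of error-correcting codes to [R]. The final step follows the principle that privacy prevents overfitting [DFHPRR].

Fix
$$\zeta=10^{-4},\qquad\tau=10^{-5},\qquad\gamma=1/200,\qquad\kappa=\gamma/10,$$
and let $n$ and $k$ exceed sufficiently large absolute constants. Let $\operatorname{dist}$ be Hamming distance on $[k]^n$, divided by $n$.

### 3.1 A code

Greedily choose $\mathcal V\subseteq[k]^n$ so that distinct words agree in at most $\zeta n$ positions. Each choice excludes at most $2^nk^{(1-\zeta)n}$ words, so
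$$N:=|\mathcal V|\ge(k^\zeta/2)^n .$$
Call these words *vertices*, and fix one as the *source*. For a profile $a$, put $x_v(a)=1-\operatorname{dist}(a,v)$. Inclusion–exclusion gives
$$\sum_{v\in S}x_v(a)\le1+\binom{|S|}2\zeta\qquad\text{for all }S\subseteq\mathcal V. \tag{7}$$
Call $v$ *visible* at $a$ if $x_v(a)>1/20$. By (7) with $|S|=21$, at most 20 vertices are visible at any profile.

### 3.2 A local map whose approximate fixed points lie at the end of a path

A *route* is a directed path $P=(v_0,\dots,v_{N-1})$ through all vertices, starting at the source. We define a map $F^P:[k]^n\to[k]^n$. Write $x_j=x_{v_j}(a)$ and set
$$\mu=\max_j(x_j+x_{j+1}),\qquad\psi=[50(\mu-0.9)]_0^1,\qquad\phi=[50(\mu-0.94)]_{-1}^1 .$$
An edge $(v_j,v_{j+1})$ is an *anchor* if $x_j+x_{j+1}\ge0.85$. If there is an anchor, set
$$z=j+[3x_{j+1}-1]_0^1,\qquad y=[z+\phi]_0^{N-1}.$$

These values do not depend on the choice of anchor. By (7), two anchors cannot be disjoint. If $(v_j,v_{j+1})$ and $(v_{j+1},v_{j+2})$ are both anchors, then (7) gives $x_{j+1}\ge0.7-3\zeta>2/3$ and $x_{j+2}\le0.15+3\zeta<1/3$. So both give $z=j+1$.

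Let $\omega_i=(i-1)/n$. The *target* of player $i$ is the vertex $v_{\lfloor y+\omega_i\rfloor}$ if $\omega_i<\psi$, and the source otherwise. If there is no anchor then $\psi=0$, so the target is always defined. Let $F^P_i(a)$ be the $i$-th symbol of player $i$'s target.

Informally, profiles very close to the route move forward along it, profiles slightly farther away move backward, and all others are sent to the source.

**Lemma 6 (locality).** If every vertex with $x_v(a)\ge1/6$ has the same incident edges in routes $P$ and $P'$, then $F^P(a)=F^{P'}(a)$.

*Proof.* Every anchor has an endpoint with $x_v\ge1/6$, so the routes have the same anchors. If there are none, both maps return the source. Otherwise $\mu$, $\psi$ and $\phi$ agree, and $z$ represents the same point of the same directed edge.

If this point is a vertex, that vertex has $x_v\ge0.85-1/3$. If it is interior to the edge, both endpoints have $x_v\ge0.85-2/3>1/6$. In either case, moving at most one unit from $z$ uses only edges common to both routes, and meets an end of one route exactly when it meets an end of the other. So $y$ represents the same point in both routes, and the targets agree. ∎

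**Lemma 7 (displacement).** If $x_{N-1}<1/10$, then $\operatorname{dist}(a,F^P(a))>0.01$.

*Proof.* Suppose the distance is at most $0.01$. There are at most three distinct targets, so
$$x_v(a)\le0.01+3\zeta<0.02\quad\text{whenever $v$ is not a target.} \tag{8}$$

*Case 1: all targets are endpoints of one edge of $P$.* Then $\mu\ge0.98$, so $\psi=\phi=1$. Take an anchor $(v_j,v_{j+1})$. Since $y\ge j+1$, the vertex $v_j$ is not a target. By (8), $x_{j+1}>0.83$. Hence $z=j+1$, and $v_{j+1}$ is not the last vertex. So $y=j+2$ and $v_{j+1}$ is not a target, contradicting (8).

*Case 2: otherwise.* Then $0<\psi<1$ and $y>1$. In particular $\mu<0.92$, so $\phi=-1$. For an anchor $(v_j,v_{j+1})$, we get $y=z-1\le j$. So $v_{j+1}$ is not a target, and (8) gives $x_{j+1}<0.02$ and $z=j$. Now $y=j-1$, so $v_j$ is not a target either. Then $x_j+x_{j+1}<0.04$, a contradiction. ∎

We turn the map into payoffs by setting
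$$g_i^P(a)=\Big[1-\tau^{-1}\min\{\operatorname{dist}(a,b):F_i^P(b)=a_i\}\Big]_0^1,$$
where $\min\emptyset=\infty$. Three properties follow directly from the definition:

- **(G1)** Changing another player's action changes $g_i^P$ by at most $1/(\tau n)$.
- **(G2)** $g_i^P(F_i^P(a),a_{-i})\ge1-1/(\tau n)$.
- **(G3)** $g_i^P(a)$ depends on $F^P$ only through its values within distance $\tau$ of $a$.

**Lemma 8.** If $x_{N-1}<1/10$, then $g_i^P(a)=0$ for at least $\gamma n$ players.

*Proof.* Call player $i$ *steady* if $F_i^P$ is constant on the ball of radius $\tau$ around $a$. If $\mu(a)\le0.89$, then $\psi=0$ on this ball and all players are steady.

Otherwise, an edge attaining $\mu(a)$ is an anchor throughout the ball. On the ball, $\psi$ stays within $100\tau$ of $\psi(a)$, and $y$ stays within $103\tau$ of $y(a)$. So $i$ is steady unless $\omega_i$ is within $100\tau$ of $\psi(a)$, or $y(a)+\omega_i$ is within $103\tau$ of an integer. This excludes at most $406\tau n+2\le n/200$ players.

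By Lemma 7, more than $n/100$ players have $a_i\ne F_i^P(a)$. Each steady player among them has $g_i^P(a)=0$. ∎

### 3.3 The game

A **type** is a subset $H$ of the edges of some route. For each type, fix a route $P(H)\supseteq H$. A vertex is *complete* in $H$ if it has an outgoing edge in $H$, and it either is the source or has an incoming edge in $H$. Define
$$h_H(a)=\max_{v\text{ incomplete in }H}[20x_v(a)-1]_0^1,$$
$$u_i(H;a)=\kappa\,g_i^{P(H)}(a)+(1-\kappa)\big(1-h_H(a)\big).$$
By (G1), the game is large with parameter $(\kappa/\tau+20)/n=70/n$. We rescale it at the end.

A player of type $H$ is *informed* at $a$ if every vertex with $x_v(a)\ge1/10$ is complete in $H$. An uninformed player has $h_H(a)=1$. Let $U(a)$ be the fraction of uninformed players.

**Lemma 9.** Suppose all types in $\mathbf H=(H_1,\dots,H_n)$ are contained in one route $P$. Then every profile $a$ satisfies
$$U(a)+\frac2\kappa\operatorname{reg}_{\mathbf H}(a)\ge\gamma .$$

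*Proof.* We may assume that some player is informed. The last vertex of $P$ is incomplete in her type, so $x_{N-1}<1/10$. Lemma 8 gives at least $\gamma n$ players with $g_i^P(a)=0$. It suffices to show that each informed player $i$ among them has regret at least $\kappa/2$.

Suppose $\operatorname{dist}(a,b)\le\tau+1/n$ and $x_v(b)\ge1/6$. Then $x_v(a)\ge1/10$, so $v$ is complete in $H_i$. It therefore has the same incident edges in $P$ and in $P(H_i)$. By Lemma 6 and (G3), the functions $g_i^{P(H_i)}$ and $g_i^P$ agree at $a$ and at every unilateral deviation from $a$.

By (G2), switching to $F_i^P(a)$ gains at least $\kappa(1-1/(\tau n))-20/n\ge\kappa/2$. ∎

### 3.4 Hiding the end of the route

Put $p=4k^{-\zeta}$, so that $Np^n\ge2^n$. For a route $P$, let $\mathcal D_P$ be the distribution of the type obtained by deleting each edge of $P$ independently with probability $p$. These are the priors in Theorem 2.

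Draw $P$ uniformly, and then draw $H_1,\dots,H_n$ independently from $\mathcal D_P$. Put
$$\pi=40p+21\cdot2^{-n}.$$
For large $k$ and $n$, we have $\pi\le\gamma/10$.

**Lemma 10.** Let $a$ be any profile computed from $\mathbf H_{-i}$ and independent randomness. The probability that some vertex visible at $a$ is incomplete in $H_i$ is at most $\pi$.

*Proof.* Given $P$ and $a$, the type $H_i$ still has law $\mathcal D_P$. At most 20 vertices are visible. Each of them, other than the last vertex of $P$, is incomplete with probability at most $2p$. This contributes $40p$.

It remains to bound the probability that the last vertex is visible. Let $R$ be the number of edges of $P$ missing from all $n$ types. Then $R\sim\operatorname{Bin}(N-1,p^n)$. The union of the types splits $\mathcal V$ into $R+1$ directed paths, possibly singletons, one of which starts at the source.

Every route containing this union gives $\mathbf H$ the same likelihood,
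$$\prod_j(1-p)^{|H_j|}p^{N-1-|H_j|}.$$
So, given $\mathbf H$, the other $R$ paths appear in $P$ in uniformly random order. If $R\ge1$, the last vertex is uniform among their $R$ ends, and is conditionally independent of $a$. Hence it is visible with conditional probability at most $\min\{1,20/R\}\le21/(R+1)$. The bound $21/(R+1)$ also holds trivially for $R=0$. Finally,
$$\mathbb E\frac1{R+1}=\frac{1-(1-p^n)^N}{Np^n}\le2^{-n}.\qquad∎$$

### 3.5 Proof of Theorem 2

Suppose $\mathbb E\operatorname{reg}_{\mathbf H}(M(\mathbf H))\le\kappa\gamma/4$ in the experiment above. By Lemma 9,
$$\mathbb E\,U(M(\mathbf H))\ge\gamma/2. \tag{9}$$

**(a)** An uninformed player has utility at most $\kappa$. By (9), the average expected utility under honest play is at most $1-(1-\kappa)\gamma/2$.

Suppose instead that player $i$ opts out and plays action 1. The resulting profile $a$ is computed from $\mathbf H_{-i}$. By Lemma 10, $h_{H_i}(a)=0$ with probability at least $1-\pi$. So she earns at least $(1-\kappa)(1-\pi)$ in expectation. Averaged over players, the expected gain is at least
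$$(1-\kappa)(\gamma/2-\pi)-\kappa\ge\gamma/4 .$$
Some player therefore gains at least $\gamma/4$ under some prior $\mathcal D_P$, and hence at some type profile.

**(b)** For a player $i$ and a type $H$, let $Y_{i,H}$ be the set of all $a_{-i}$ that agree in at least $n/10-1$ positions with some vertex incomplete in $H$. If $i$ is uninformed at $a$, then $a_{-i}\in Y_{i,H_i}$. Conversely, $a_{-i}\in Y_{i,H_i}$ implies that some visible vertex is incomplete in $H_i$.

Condition on $P$ and $H_i$. Apply Bayesian joint privacy under $\mathcal D_P$, which is implied by joint privacy, to the two types $H_i$ and $\emptyset$. Averaging and using Lemma 10 gives
$$\Pr[i\text{ uninformed at }M(\mathbf H)]\le e^\varepsilon\Pr[M(\emptyset,\mathbf H_{-i})_{-i}\in Y_{i,H_i}]+\delta\le e^\varepsilon\pi+\delta .$$
If $\delta\le\gamma/4$, then (9) yields
$$e^\varepsilon\ge\frac\gamma{4\pi}\ge\frac\gamma{724}\min\{k^\zeta,2^n\}.$$
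For large $k$ and $n$, this gives $\varepsilon\ge(\zeta/2)\min\{\ln k,n\}$.

Finally, divide all utilities by 70. The game becomes $(1/n)$-large, and the theorem holds with $c=\kappa\gamma/280$. ∎

**Remark.** The obstacle is ignorance of the prior. If a product prior is known, a mediator can recommend a fixed Bayes–Nash equilibrium. This is perfectly jointly private and, by concentration, has expected average regret $O(s\sqrt{\log k})$, as in Kalai [K].

## 4. Proof of Theorem 3

We use data players and query players, as in [KPRU], with Hadamard queries, as in [DY]. The new ingredient is that data players dislike being identified. This lets incentives take the place of a privacy assumption.

Let $h$ be the largest power of two with $2h\le n$, so $h>n/4$. Let $Q$ be an orthogonal $h\times h$ matrix with entries $\pm h^{-1/2}$. Put $\sigma=\min\{\lambda\sqrt h,1/10\}$.

There are $h$ data players, with types $b_i\in\{\pm1\}$ and actions $x_i\in\{\pm1\}$. There are $h$ query players, each with a single type and an action $y_j\in\{\pm1\}$. Their utilities are
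$$u_i^{\rm data}=\tfrac12\mathbf 1\{x_i=b_i\}+\tfrac14-\tfrac14b_i[\sigma(Q^\top y)_i]_{-1}^1,\qquad u_j^{\rm query}=\tfrac12+\tfrac12y_j[\sigma(Qx)_j]_{-1}^1 .$$
Any remaining players have constant utility. The game is $\lambda$-large.

Normalize inner products and norms so that sign vectors have norm 1. Since $|[w]_{-1}^1-w|\le w^2/4$, clipping changes the coordinates of $\sigma Qx$, or of $\sigma Q^\top y$, by at most $\sigma^2/4$ on average.

Suppose a strong mediator has error $\eta$. Draw $b$ uniformly, and let $(x,y)$ be the recommendations under honest reports. We consider three deviations.

1. A data player can report honestly and always play $b_i$. So $\Pr[x_i\ne b_i]\le2\eta$, and $\mathbb E\|x-b\|\le\sqrt{8\eta}$.

2. At type profile $b$, query player $j$ can always play $y_j^*=\operatorname{sign}((Qb)_j)$, with ties broken arbitrarily. Averaging over $j$ and removing the clipping gives $\sigma\mathbb E\langle y^*-y,Qx\rangle\le2\eta+\sigma^2/2$. By item 1,
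$$\sigma\mathbb E\langle y^*-y,Qb\rangle\le2\eta+\sigma^2/2+2\sigma\sqrt{8\eta}.$$

3. A data player can opt out and play $b_i$. The query players' actions are then independent of $b_i$, so she earns $3/4$ in expectation. Averaging over $i$ and removing the clipping gives
$$\sigma\mathbb E\langle y,Qb\rangle\le4\eta+\sigma^2/4 .$$

Each $Z=(Qb)_j$ has $\mathbb EZ^2=1$ and $\mathbb EZ^4\le3$. Hölder's inequality gives $\mathbb E|Z|\ge1/\sqrt3$. Adding items 2 and 3 and dividing by $\sigma$,
$$\frac1{\sqrt3}\le\frac{6\eta}\sigma+\frac{3\sigma}4+2\sqrt{8\eta}.$$
If $\eta\le\sigma/50$, the right side is below $0.45$, a contradiction. Hence $\eta>\sigma/50\ge\min\{s,1\}/500$. Duplicating actions gives the same bound for every $k\ge2$. ∎

## 5. Proof of Theorem 4

We combine two ideas. The first is the public simulation of all types from [KPRU]. The second is a regret notion that includes misreports, as in [F], but imposed separately for every true type.

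We use the median mechanism of Roth and Roughgarden [RR], in its form for general low-sensitivity queries (see [KPRU]).

> Let a database have $n$ entries, each from a set of size at most $K$. Let $\varepsilon\le1$ and $\beta,\delta\le1/2$. There is an $(\varepsilon,\delta)$-differentially private algorithm that answers $J$ adaptively chosen real queries of sensitivity $\lambda$. With probability at least $1-\beta$, every error is at most
> $$\xi=O\big(\lambda\sqrt{n\ln K}\,\ln(J/\beta)\ln(1/\delta)/\varepsilon\big).$$

The database is the report profile, with $\bot$ replaced by a default type. The mediator runs for $T=\lceil\ln(K^2k^k)/s\rceil$ rounds.

In round $t$, using only earlier answers, it chooses a distribution $q^t_{i,\theta}$ on $[k]$ for every player $i$ and every type $\theta\in\Theta_i$. It then queries all the values
$$w^t_{i,\theta}(b)=\mathbb E\,u_i(\theta;b,a_{-i}),\qquad a_j\sim q^t_{j,\hat\theta_j}\text{ independently}.$$
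Each such query has sensitivity $\lambda$ and does not involve $\hat\theta_i$. Let $\tilde w^t$ denote the answers, clipped to $[0,1]$.

At the end, the mediator picks a uniform round $t$ and independently recommends $a_i\sim q^t_{i,\hat\theta_i}$. The recommendations $a_{-i}$ are computed from the answers and $\hat\theta_{-i}$, so the mediator is $(\varepsilon,\delta)$-jointly private.

*Choosing $q^t$.* Fix a player $i$ and drop her index. For a triple $e=(\theta,\theta',f)$, put
$$R_e(q,w)=\sum_bq_{\theta'}(b)\,w_\theta(f(b))-\sum_bq_\theta(b)\,w_\theta(b)\in[-1,1].$$
Run Hedge over these at most $K^2k^k$ triples, with gains $(1+R_e(q^t,\tilde w^t))/2$.

For any fixed $w$, letting each $q_\theta$ maximize $w_\theta$ makes every $R_e\le0$. Since $R_e$ is bilinear, the minimax theorem provides $q^t$ such that the average of $R_e(q^t,w)$ under Hedge's current distribution is nonpositive for all $w\in[0,1]^{\Theta_i\times[k]}$. With this choice, (3) gives
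$$\max_e\operatorname*{avg}_tR_e(q^t,\tilde w^t)\le\sqrt{2s}. \tag{10}$$

*Incentives.* Fix the other players' reports. A player of type $\theta$ who reports $\theta'$ and applies $f$ earns the expectation of
$$\operatorname*{avg}_t\sum_bq^t_{\theta'}(b)\,w^t_\theta(f(b)).$$
This is a $[0,1]$-valued function of the answers alone. By privacy, its expectation changes by at most $2\varepsilon+\delta$ when we pass to the honest run. In that run, (10) shows that its expectation exceeds the honest payoff by at most $\sqrt{2s}+2\xi+\beta$.

Let $\Lambda=\ln(nkK/s)$, and take $\beta=\delta=s/n$ and $\varepsilon=\sqrt s\,\Lambda^{5/4}$. If $\varepsilon>1$, a constant mediator proves the theorem. Otherwise, $J\le nKkT$ gives $\xi=O(s\Lambda^{5/2}/\varepsilon)=O(\varepsilon)$. The total error is $O(\varepsilon)$. ∎

## 6. What remains open

The existence questions are settled, but the optimal rate is not. For unrestricted type sets, fixed $k$ and $\lambda=1/n$, the best possible error lies between $\Omega(n^{-1/2})$ and $O(\log\log n/\log n)$. The mediator of Theorem 4 is not claimed to be efficient. The constant $k_0$ in Theorem 2 is very large, and I have not proved that theorem for two actions.
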